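\documentclass[12pt]{amsart}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\del}{\partial}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\mc}{\mathcal}

\title{Differential Embedding Problems over fraction fields of henselian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

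\begin{document}

\begin{abstract}
We show that every split differential embedding problem over $k((x,t))$ has a proper solution, answering a question of Bachmayr, Harbater and Hartmann. The same holds over the fraction field of any excellent henselian domain of dimension at least two and characteristic zero, for any non-zero derivation with bounded denominators. We also give a solvability criterion for non-split problems and prove a local analog of Matzat's freeness conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is differential Galois theory over fraction fields of power series rings and similar domains, in characteristic zero. We determine which torsors come from Picard-Vessiot rings over these fields, and which Picard-Vessiot rings can be enlarged to have a prescribed group. No assumption is made on the field of constants.

Let $F$ be a differential field with constants $K$. A \emph{differential embedding problem} $(G\to H,R)$ is given by an epimorphism of linear algebraic $K$-groups and a Picard-Vessiot ring $R/F$ with group $H$. A \emph{proper solution} is a Picard-Vessiot ring $S\supseteq R$ with group $G$ such that restriction to $R$ induces the given epimorphism. The problem is \emph{split} if $G\to H$ has a homomorphic section. A family of proper solutions is \emph{independent} if the tensor product over $R$ of any finite subfamily is a Picard-Vessiot ring.

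Harbater and Stevenson solved all finite split embedding problems over the fraction field $k((x,t))$ of $k[[x,t]]$ (\cite[Theorem~5.1]{HS}). Bachmayr, Harbater and Hartmann solved the inverse differential Galois problem over this field, which is the case $H=1$. They left open whether the theorem of Harbater and Stevenson holds for differential embedding problems (\cite[Introduction]{BHH}). We show that it does.

\begin{introthm}\label{thm 1}
Let $k$ be a field of characteristic zero, and give $F=k((x,t))$ the derivation $\del/\del x$. Then every split differential embedding problem over $F$ has $|F|$ independent proper solutions.
\end{introthm}

This is a special case of a theorem in which the ring, the derivation and the embedding problem are all much more general. Call a derivation $\del$ on the fraction field of a domain $A$ \emph{bounded} if $\del(A)\subseteq c^{-1}A$ for some non-zero $c\in A$. Given $(G\to H,R)$, the scheme $Z=\Spec(R)$ is an $H$-torsor over $F$. A \emph{lift} of $Z$ is a $G$-torsor $X$ over $F$ with an equivariant morphism $X\to Z$; no derivation is involved in this notion. A lift exists if and only if the class of $Z$ is in the image of $H^1(F,G)\to H^1(F,H)$, which is automatic for split problems.

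\begin{introthm}\label{thm 2}
Let $A$ be a Noetherian domain of dimension at least two whose normalization is a finite $A$-module. Suppose that $F=\Frac(A)$ has characteristic zero, and let $\del$ be a non-zero bounded derivation on $F$, with constants $K$. Let $(G\to H,R)$ be a differential embedding problem over $F$.
\begin{enumerate}[(a)]
\item A lift $X$ of $\Spec(R)$ is the torsor of a proper solution if and only if $X\times_K\bar K$ is connected.
\item Suppose that $F$ is large, e.g.\ that $A$ is henselian along a non-zero ideal. Then there is a proper solution if and only if $\Spec(R)$ has a lift. In that case there is an infinite independent family of proper solutions, and one of cardinality $|F|$ if $A$ is complete local.
\end{enumerate}
\end{introthm}

Here $F$ is \emph{large} if it is existentially closed in $F((s))$; the henselian case is a theorem of Pop (\cite[Theorem~1.1]{Po10}). The hypothesis is on $F$, not on $K$. So part (b) covers $k((x_1,\dots,x_n))$ and the field of meromorphic germs on $(\C^n,0)$, for $n\ge2$ and any non-zero vector field. It also shows that every linear algebraic group over $\Q$ is a differential Galois group over $\Frac(\Z[[x]])$, whose field of constants is $\Q$. It does not cover $\Q(x)$, where the corresponding assertion would include the regular inverse Galois problem.

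Previous solvability theorems for arbitrary kernels concern function fields in one variable. Complex function fields were treated in \cite{BHHW18}. Split problems over $K(x)$, for $K$ large of infinite transcendence degree, were solved in \cite{BHHP}, building on \cite{BHH}. This led to the proof of Matzat's conjecture that the absolute differential Galois group of $K(x)$ is free if $K$ is algebraically closed (\cite{BHHW21a}, \cite{BHHW21b}, and in general \cite{FW}). Theorem~\ref{thm 2} yields a local counterpart.

\begin{introthm}\label{thm 3}
Let $F$ be as in Theorem~\ref{thm 1} and let $K=k((t))$. Then the absolute differential Galois group of $F\otimes_K\bar K$ is the free proalgebraic group on a set of cardinality $|F|$.
\end{introthm}

It matters that there is only one derivation: Theorem~\ref{thm 1} is false for integrable systems with respect to both $\del/\del x$ and $\del/\del t$ (Proposition~\ref{prop two}).

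Unlike \cite{BHH}, we do not patch Picard-Vessiot rings. We patch only a torsor under a finite group, and afterwards choose the differential structure by weak approximation at primes of $A$ that are transversal to $\del$. Two earlier ideas enter. One is to force a differential Galois group to be large by prescribing formal local groups, such as maximal tori extended by Weyl group elements; see Cook, Mitschi and Singer \cite{CMS}. The other comes from usual Galois theory, where split primes of Krull domains and ramified specializations were used by Weissauer \cite{We} and Pop \cite{Po10}. Theorem~\ref{thm 2} is a differential analog of their results.

Section~\ref{sec primes} constructs transversal primes. Section~\ref{sec PV} gives a local criterion for a differential torsor to define a Picard-Vessiot ring. Parts (a) and (b) of Theorem~\ref{thm 2} are proven in Sections~\ref{sec conn} and~\ref{sec ebp}, and Section~\ref{sec appl} returns to $k((x,t))$.

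\section{Transversal primes}\label{sec primes}

Through Section~\ref{sec ebp}, let $A,F,\del,K$ be as in Theorem~\ref{thm 2}. Multiplying $\del$ by an element of $F^\times$ does not affect Picard-Vessiot rings or their groups (\cite[Lemma~2.2]{BHH}). If $\tilde A$ is the normalization of $A$ and $c'\tilde A\subseteq A$ with $c'\ne0$, then the identity $c'\del(y)=\del(c'y)-y\del(c')$ shows that $\del$ is bounded on $\tilde A$. If $A$ is complete local then so is $\tilde A$; otherwise we localize $\tilde A$ at a prime ideal of height at least two. Thus we may and do assume that
\[
(A,\m)\text{ is a normal Noetherian local domain},\qquad \dim A\ge2,\qquad \del(A)\subseteq A.
\]
Put $\mu=|F|$ if $A$ is complete, and $\mu=\aleph_0$ otherwise.

By a \emph{prime} we mean a prime ideal $\p\subset A$ of height one. It has a valuation $v_\p$, a residue field $\kappa_\p$ and a completion $F_\p$. Almost all $\kappa_\p$ have characteristic zero, since $A$ is local. We call $\p$ \emph{transversal} if $\operatorname{char}\kappa_\p=0$ and $\del(\p)\not\subseteq\p$. In that case the Taylor map
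\[
A_\p\to\kappa_\p[[z]],\qquad f\mapsto\sum_{i\ge0}(\del^i f\bmod\p)\,z^i/i!
\]
sends a uniformizer to a uniformizer and is the identity on residue fields. So it identifies $(F_\p,\del)$ with $(\kappa_\p((z)),d/dz)$. In particular, $v_\p(\del f)=v_\p(f)-1$ for $0\ne f\in\p$. If instead $\del(\p)\subseteq\p$, then $v_\p(\del f)\ge v_\p(f)$ for all $f\in F$.

For transversal $\p$, let $\Omega_\p$ be an algebraic closure of $\kappa_\p$ and put $M_\p=\Omega_\p((z))$. Fix an algebraic closure $F^a$ of $F$, and for each such $\p$ fix an $F$-embedding of $F^a$ into the Puiseux series field over $\Omega_\p$. This embedding is differential. It maps $\bar K$ into $\Omega_\p$, and the field $\bar F:=F\otimes_K\bar K\subseteq F^a$ into $M_\p$. A given element of $F^a$ lands in $\Omega_\p[[z]]$ for almost all $\p$. We say that $\p$ \emph{splits} in a finite Galois extension $F'/F$ if $F'\subseteq F_\p$.

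\begin{lem}\label{lem transversal}
There are infinitely many transversal primes.
\end{lem}

\begin{proof}
Otherwise some non-zero multiple $D\in A\del$ of $\del$ preserves every prime. Then $D(f)\in fA$ for all $f\in A$, by normality. Since $\m$ generates the field $F$, there is $y\in\m$ with $D(y)\neq0$. By prime avoidance, there is $a\in\m$ having no prime divisor in common with $y$. Write $D(a)=\alpha a$ and $D(y)=\beta y$. For $m\ge n\ge 1$ and $f=a^n+y^m$ we have
\[
(m\beta-n\alpha)y^m=D(f)-n\alpha f\in fA .
\]
No prime divides both $f$ and $y$, so $m\beta-n\alpha\in fA\subseteq\m^n$. Comparing $m=n$ and $m=n+1$ gives $\beta\in\m^n$ for every $n$. Hence $\beta=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop split}
In every finite Galois extension $F'/F$, at least $\mu$ transversal primes split.
\end{prop}

\begin{proof}
Let $f$ be the minimal polynomial of a primitive element that is integral over $A$, and let $d=\deg f$. Let $s\in\m$ be any non-zero multiple of the discriminant of $f$ that lies in all primes of positive residue characteristic. By Lemma~\ref{lem transversal} there is a transversal prime $\mathfrak q$ not containing $s$. Choose $a\in\mathfrak q$ having no prime divisor in common with $s$. Then $\del(a^d)\notin a^dA$, as one sees at $\mathfrak q$. By Krull's intersection theorem, there is $n\ge1$ with
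\[
\del(a^d)\notin a^dA+\m^{n-1}.
\]
For $c\in A$ put $f_c=s^{nd}f(as^{-n}+c)\in A$. Then $f_c\equiv a^d \bmod s^nA$, and hence $\del(f_c)\equiv\del(a^d)\bmod\m^{n-1}$. Therefore $\del(f_c)\notin f_cA$. By normality, $f_c$ has a prime divisor $\p_c$ that is not preserved by $\del$. This prime does not contain $s$, for otherwise it would also contain $a$. So $\p_c$ is transversal, and $as^{-n}+c$ is a simple root of $f$ modulo $\p_c$. By Hensel's lemma, $\p_c$ splits in $F'$. Since $s$ can be chosen in any finite set of primes, we obtain infinitely many such primes.

Suppose that $A$ is complete. Let $c$ range over the sums $\sum_{i\ge0}c_is^i$, with the $c_i$ in a fixed set of representatives of $A/\m$. There are $|A/\m|^{\aleph_0}=|A|$ such sums, and the difference of two distinct ones is a unit times a power of $s$. So they are distinct modulo every prime not containing $s$. Thus a given prime equals $\p_c$ for at most $d$ of these $c$.
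\end{proof}

\section{Picard-Vessiot rings and local groups}\label{sec PV}

We use the differential torsors of \cite[Section~1]{BHHW18}. Let $G\subseteq\GL_n$ be a linear algebraic $K$-group and $X$ a right $G$-torsor over $F$. A \emph{connection} on $X$ is a $G$-invariant extension of $\del$ to the coordinate ring $F[X]$, and a torsor with a connection is a \emph{differential torsor}. The ring $F[X]$ is then a Picard-Vessiot ring with group $G$ if and only if it is differentially simple with constants $K$. This holds if and only if the corresponding statement holds for $F[X]\otimes_K\bar K$ over $\bar F$: ascent is recalled in \cite[Section~2]{BHH}, and descent is immediate.

Let $E/F$ be a differential field extension. A point of $X(E)$ is \emph{horizontal} if the map $F[X]\to E$ is differential. A base point $Y_0\in X(E)$ identifies the connections on $X_E$ with the elements $B\in\Lie(G)\otimes_K E$, in such a way that $Y_0g$ is horizontal if and only if $\del(g)=Bg$.

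Suppose that $E$ has algebraically closed constants $\Omega$ and that $Y\in X(E)$ is horizontal. Then the horizontal points are the points of $YG(\Omega)$, and \emph{every non-empty closed subscheme of $X_E$ defined by a differential ideal contains one of them}. Indeed, $Y$ identifies $E[X]$ with $E\otimes_\Omega\Omega[G]$, where $\Omega[G]$ consists of constants, and differential ideals of this ring are extended from $\Omega[G]$ (\cite[Section~1.3]{vdPS}).

From now on let $1\to N\to G\to H\to1$ be exact, let $\n=\Lie(N)$, and let $Z=\Spec(R)$ for a Picard-Vessiot ring $R/F$ with group $H$. A connection on a lift $X$ of $Z$ is \emph{compatible} if it extends the derivation of $R$. Proper solutions are the same as lifts with a compatible connection for which $F[X]$ is a Picard-Vessiot ring.

\begin{lem}\label{lem connections}
Let $X$ be a lift of $Z$, and $F'/F$ a finite Galois extension with $X(F')\ne\varnothing$.
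\begin{enumerate}[(a)]
\item The compatible connections on $X$ form a non-empty affine space over $F$ of dimension $\dim N$, whose formation commutes with differential field extensions.
\item Any connection on $X$ has a horizontal $M_\p$-point for almost all transversal $\p$, and a horizontal $F_\p$-point for almost all transversal $\p$ that split in $F'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Differences of compatible connections are the invariant vector fields on $X$ over $Z$, and these form a twisted form of $\n\otimes_KF$. Over $F'$ a compatible connection exists because $\Lie(G)\to\Lie(H)$ is surjective. The average of its Galois conjugates is defined over $F$.

(b) Describe the connection by $B\in\Lie(G)\otimes_KF'$. For almost all $\p$, we have $F'\subseteq M_\p$ and the entries of $B$ are power series in $z$. Then $\del(g)=Bg$ has a power series solution in $G$ with $g(0)=1$, given by Taylor's formula. Its coefficients lie in $\kappa_\p$ if $\p$ splits.
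\end{proof}

\begin{Def}
Let $X$ be a lift of $Z$ with a compatible connection, and let $\p$ be transversal. Let $E/M_\p$ be a differential field extension with constants $\Omega_\p$, and let $Y\in X(E)$ be a horizontal point whose image in $Z$ is $M_\p$-rational. For each differential automorphism $\sigma$ of $E/M_\p$, write $\sigma(Y)=Yg_\sigma$. The elements $g_\sigma$ form a subgroup of $N(\Omega_\p)$, which we call a \emph{local group} of $X$ at $\p$.
\end{Def}

Local groups lie in the differential Galois group only up to conjugation. So we need subgroups that generate $N^\circ$ no matter how each of them is conjugated. Write $N^\circ_{\bar K}=U\rtimes L$, with $U$ unipotent and $L$ reductive. Fix a maximal torus $T\subseteq L$ with Weyl group $W$, and a representative $\dot w$ of finite order for each $w\in W$. Fix also a regular nilpotent element $\nu_0\in\Lie(L)$ and a basis $\nu_1,\dots,\nu_d$ of $\Lie(U)$. The \emph{test subgroups} of $N$ are the finitely many groups
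\[
T\langle\dot w\rangle\quad(w\in W),\qquad \exp(\bar K\nu_i)\quad(0\le i\le d).
\]
We will twice use Jordan's lemma: a subgroup of a finite group that meets every conjugacy class is the whole group.

\begin{lem}\label{lem test}
If a closed subgroup $P\subseteq N^\circ_{\bar K}$ contains an $N^\circ(\bar K)$-conjugate of each test subgroup, then $P=N^\circ_{\bar K}$.
\end{lem}

\begin{proof}
Let $Q$ be the image of $P$ in $L$. After conjugating $P$, we may assume $T\subseteq Q$. Since the maximal tori of $Q$ are conjugate in $Q$, the group $N_Q(T)/T$ meets every conjugacy class of $W$. So it equals $W$, and the set $\Psi$ of roots occurring in $\Lie(Q)$ is $W$-stable.

The group $Q$ contains $\exp(\bar K\nu)$ for a regular nilpotent $\nu$. After conjugating $\nu$ under $Q^\circ$, this subgroup lies in a Borel subgroup of $Q^\circ$ containing $T$, and hence in such a Borel subgroup of $L$. Being regular, $\nu$ has a non-zero component for each of the corresponding simple roots. So $\Psi$ contains the simple roots, and therefore all roots. Thus $Q=L$.

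The image of $P\cap U$ in $U/[U,U]$ is now stable under $PU=N^\circ_{\bar K}$. It therefore contains the images of all $\exp(\bar K\nu_i)$ with $i\ge1$, and is all of $U/[U,U]$. Since $U$ is nilpotent, $P\supseteq U$.
\end{proof}

Write $\pi_0(N)$ for the finite group of components of $N_{\bar K}$.

\begin{prop}\label{prop criterion}
Let $X$ be a lift of $Z$ with a compatible connection. Suppose that
\begin{enumerate}[(i)]
\item for each test subgroup $\Theta$, a local group at some $\p$ contains $\Theta(\Omega_\p)$,
\end{enumerate}
and that one of the following holds:
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item $X_{\bar F}$ is connected;
\item each non-trivial element of $\pi_0(N)$ is $G(\bar K)$-conjugate to the class of an element of some local group.
\end{enumerate}
Then $F[X]$ is a Picard-Vessiot ring with group $G$.
\end{prop}

\begin{proof}
In this proof all groups are taken over $\bar K$. Let $X'\subseteq X_{\bar F}$ be defined by a maximal differential ideal. As $\bar F$ has algebraically closed constants, $\bar F[X']$ is a Picard-Vessiot ring, and $X'$ is a torsor under a closed subgroup $G'\subseteq G$ (\cite[Proposition~1.15]{BHHW18}). It suffices to show that $G'=G$. Since $R\otimes_K\bar K$ is simple, $X'\to Z_{\bar F}$ is dominant. Hence $G'N=G$.

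Let $\Gamma$ be a local group at $\p$, defined by $Y\in X(E)$. Then $X'(E)$ contains a horizontal point $Yh$ with $h\in G(\Omega_\p)$. It also contains each $\sigma(Yh)=Yh\cdot h^{-1}g_\sigma h$, because $\bar F\subseteq M_\p$. Therefore
\begin{equation}\label{eq conj}
h^{-1}\Gamma h\subseteq G'(\Omega_\p).
\end{equation}

We claim that $G'N^\circ=G$. Under (ii), $X'$ surjects onto the connected finite scheme $X_{\bar F}/G^\circ$, so $G'G^\circ=G$. Moreover $G'N^\circ$ has finite index in $G'N=G$ and so contains $G^\circ$. This gives the claim. Under (iii), the image of $G'\cap N$ in $\pi_0(N)$ meets every $G$-conjugacy class, by \eqref{eq conj}. This image is normalized by $G'$, and $G=G'N$. So it meets every conjugacy class of $\pi_0(N)$, and Jordan's lemma gives the claim.

By the claim, we may take $h\in N^\circ(\Omega_\p)$ in \eqref{eq conj}. So by (i), each test subgroup can be conjugated into $G'\cap N^\circ$ by a point of $N^\circ$ over some $\Omega_\p$. By the Nullstellensatz, this can be done over $\bar K$. Lemma~\ref{lem test} now gives $N^\circ\subseteq G'$, so $G'=G$.
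\end{proof}

\section{Connections on a given torsor}\label{sec conn}

Here we show that condition (i) can always be achieved. The first lemma is a form of the finite determinacy of formal connections (cf.\ \cite{BV}). For an algebraically closed field $\Omega\supseteq \bar K$, write $\n((z))$ for $\n\otimes_K\Omega((z))$ and $\Lambda$ for $\n\otimes_K\Omega[[z]]$. The gauge transform of $B$ by $h$ is $h[B]=\del(h)h^{-1}+hBh^{-1}$.

\begin{lem}\label{lem stable}
For each $B\in\n((z))$ there is an integer $m$ such that every element of $B+z^m\Lambda$ has the form $h[B]$ with $h\in N(\Omega[[z]])$.
\end{lem}

\begin{proof}
Put $\nabla\xi=\del\xi-[B,\xi]$. We claim that there is $c\ge0$ with $z^j\Lambda\subseteq\nabla(z^{j-c}\Lambda)$ for all $j\ge c$. A change of basis of $\n((z))$ shifts valuations by a bounded amount. So by the cyclic vector lemma, the claim reduces to the corresponding one for a non-zero scalar differential operator $D$. There we have $D(z^i)=I(i)z^{i+\ell}+(\text{higher terms})$ for a fixed integer $\ell$ and a non-zero polynomial $I$. If $f$ has sufficiently large valuation $j$, then $D(y)=f$ can be solved term by term, with $y$ of valuation $j-\ell$. This proves the claim.

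Choose $r\ge1$ with $B\in z^{-r}\Lambda$, and let $m=2c+r+1$. Let $\eta\in z^j\Lambda$ with $j\ge m$, and choose $\xi\in z^{j-c}\Lambda$ with $\nabla\xi=-\eta$. Then
\[
\exp(\xi)[B+\eta]\equiv B+\eta+\nabla\xi=B \mod z^{2(j-c)-r}\Lambda,
\]
and $2(j-c)-r\ge j+1$. On iterating, the product of the gauge transformations converges in $N(\Omega[[z]])$ and carries $B+\eta$ to $B$.
\end{proof}

\begin{lem}\label{lem models}
For each test subgroup $\Theta$ there is $B_\Theta\in\n\otimes_K\bar K[z,z^{-1}]$ with the following property. For every algebraically closed $\Omega\supseteq\bar K$, there are a differential field extension $E/\Omega((z))$ with constants $\Omega$ and a solution $g\in N(E)$ of $\del(g)=B_\Theta g$, such that every element of $\Theta(\Omega)$ equals $g^{-1}\sigma(g)$ for a differential automorphism $\sigma$ of $E/\Omega((z))$.
\end{lem}

\begin{proof}
For $\Theta=\exp(\bar K\nu)$, take $B_\Theta=\nu/z$, $E=\Omega((z))(\log z)$ and $g=\exp(\nu\log z)$.

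Now let $\Theta=T\langle\dot w\rangle$. Let $e$ be the order of $\dot w$, let $\zeta$ be a primitive $e$-th root of unity, and put $u=z^{1/e}$. The semisimple element $\dot w$ lies in a torus of $L$, so $\dot w=\lambda(\zeta)$ for a cocharacter $\lambda$ of $L$. Choose a basis $t_i$ of $\Lie(T)$ and distinct positive integers $j_i$ such that $\Ad(\dot w)t_i=\zeta^{j_i}t_i$. Then $q(u)=\sum_it_iu^{-j_i}$ satisfies
\begin{equation}\label{eq q}
q(\zeta u)=\Ad(\dot w)^{-1}q(u).
\end{equation}
Let $E$ be the function field of $T$ over $\Omega((u))$, with generic point $\theta\in T(E)$ and derivation given by $\del(\theta)=\del(q)\theta$. For each non-trivial character $\chi$ of $T$, the element $d\chi(q)\in u^{-1}\Omega[u^{-1}]$ is non-zero. So its derivative is not a logarithmic derivative in $\Omega((u))$. Hence $E/\Omega((u))$ is a Picard-Vessiot extension with group $T$.

By \eqref{eq q}, there is a differential automorphism $\sigma$ of $E/\Omega((z))$ with $\sigma(u)=\zeta u$ and $\sigma(\theta)=\dot w^{-1}\theta\dot w$. For $g=\lambda(u)\theta$ we get $\sigma(g)=g\dot w$, while $T(\Omega)$ acts on $g$ by right translation. Finally,
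\[
B_\Theta:=\del(g)g^{-1}=\del(\lambda(u))\lambda(u)^{-1}+\Ad(\lambda(u))\del(q)
\]
is a Laurent polynomial in $u$ over $\bar K$. It is fixed by $\sigma$, so it is a Laurent polynomial in $z$.
\end{proof}

\begin{prop}\label{prop connection}
Let $X$ be a lift of $Z$, and let $\Sigma$ be a set of fewer than $\mu$ primes. Then $X$ has a compatible connection that satisfies condition (i) of Proposition~\ref{prop criterion}, using only primes outside $\Sigma$.
\end{prop}

\begin{proof}
Fix a compatible connection $\del_0$. Choose a finite Galois extension $F'/F$ over which $X$ has a point and all $B_\Theta$ are defined. By Proposition~\ref{prop split} and Lemma~\ref{lem connections}(b), we can assign to the test subgroups $\Theta$ distinct transversal primes $\p=\p_\Theta\notin\Sigma$ that split in $F'$, together with $\del_0$-horizontal points $Y_\Theta\in X(F_\p)$.

The base point $Y_\Theta$ identifies the compatible connections on $X_{F_\p}$ with $\n\otimes_KF_\p$, and this space contains $B_\Theta$. By Lemma~\ref{lem connections}(a) and weak approximation, there is a compatible connection on $X$ that is as close as we like to $B_\Theta$ at $\p_\Theta$, for every $\Theta$. By Lemma~\ref{lem stable}, we may arrange that it is given at $\p_\Theta$ by $h[B_\Theta]$, with $h\in N(M_\p)$. For $g$ as in Lemma~\ref{lem models}, the point $Y=Y_\Theta hg$ is then horizontal and has the same image in $Z$ as $Y_\Theta$. Its local group contains $\Theta(\Omega_\p)$.
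\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 2}(a)]
If $F[X]$ is a Picard-Vessiot ring, then so is $F[X]\otimes_K\bar K$, which is therefore a domain. The converse follows from Propositions~\ref{prop connection} and~\ref{prop criterion}.
\end{proof}

\section{Differential embedding problems}\label{sec ebp}

If $N$ is connected, every lift of $Z$ is connected over $\bar K$. In general the lift has to be changed, and this is where largeness is used. The next statement is a variant of known constructions of covers over large fields (\cite{Po96}, \cite{MB}, \cite{HS}). We include the proof because we need to control the inertia groups.

\begin{prop}\label{prop cover}
Suppose that $F$ is large, and let $\mc E$ be a finite group scheme over $F$. There are a smooth projective $F$-curve $C$, not necessarily connected, with a right $\mc E$-action, and a finite invariant morphism $C\to\P^1_F$ which is an $\mc E$-torsor over a neighborhood of $\infty$, such that every element of $\mc E(F^a)$ fixes a point of $C(F^a)$.
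\end{prop}

\begin{proof}
Let $F'/F$ be a finite Galois extension over which $\mc E$ is constant and which contains the roots of unity of order $|\mc E(F^a)|$. Choose distinct closed points $P_\varepsilon\in\A^1_F$ with residue field $F'$, indexed by $\varepsilon\in\mc E(F')$. We patch on the projective line over $F[[s]]$, with function field $\mc F$. If $P=P_\varepsilon$ is defined by the polynomial $q$, the fields attached to $P$ are $\mc F_P=F'((q,s))$ and $\mc F_P^\circ=F'((q))((s))$; see \cite[Proposition~1.1]{BHH}. By \cite[Theorem~5.10]{HH} and \cite[Theorem~2.3]{HHK}, any collection of $\mc E$-torsors over the fields $\mc F_P$ that become trivial over $\mc F_P^\circ$ is induced by one $\mc E$-torsor over $\mc F$. (Use the trivial torsor on the remaining patch.)

For $\varepsilon$ of order $e$, adjoining an $e$-th root of $1-s/q$ to $\mc F_P$ gives a $\langle\varepsilon\rangle$-torsor. It is trivial over $\mc F_P^\circ$ and totally ramified along $q-s$. Induce these torsors to $\mc E$, patch them, and let $C_0$ be the normalization of $\P^1_{F((s))}$ in the result. The valuation along $q-s$ is trivial on $F'((s))$ and defines a closed point of $\P^1_{F'((s))}$. An inertia group above this point contains $\varepsilon$. Hence $\varepsilon$ has a non-empty fixed locus on $C_0\times_FF'$.

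The curve, the action and the morphism spread out to a smooth projective curve $\mc C\to\P^1_D$ over a finitely generated $F$-subalgebra $D\subseteq F((s))$. We may assume that this morphism is finite, and is a torsor over an open set meeting every fiber. The ring $D\otimes_FF'\subseteq F'((s))$ is a domain. The fixed locus of $\varepsilon$ is proper over it and has non-empty generic fiber, so it meets every fiber. Since $F$ is large, $\Spec(D)$ has an $F$-point. Let $C$ be the fiber over this point, and change the coordinate on $\P^1_F$ so that $\infty$ lies in the torsor locus.
\end{proof}

\begin{prop}\label{prop lift}
Suppose that $F$ is large and that $Z$ has a lift $X_0$. Let $\Sigma$ be a set of fewer than $\mu$ primes. Then $Z$ has a lift $X$ on which every compatible connection satisfies condition (iii) of Proposition~\ref{prop criterion}, using only primes outside $\Sigma$.
\end{prop}

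\begin{proof}
Let $\mc N$ be the $F$-group of $G$-equivariant automorphisms of $X_0$ over $Z$, acting on the left. A point $Y_0$ of $X_0$ defines an isomorphism $\varepsilon\mapsto\gamma$ from $\mc N$ to $N$ by $\varepsilon Y_0=Y_0\gamma$. Changing $Y_0$ changes this by conjugation in $G$. By \cite[Theorem~1.1]{Br}, every algebraic group over a field has a finite subgroup scheme meeting all its geometric components. Let $\mc E\subseteq\mc N$ be such a subgroup, and let $C\to\P^1_F$ be as in Proposition~\ref{prop cover}. Write $y$ for the coordinate on $\A^1$, and let $C^*$ be the affine curve lying over the torsor locus in $\A^1_F$.

For each non-trivial $\varepsilon\in\mc E(F^a)$, choose a fixed point, say above $y=b_\varepsilon$ and with ramification index $e$. Expanding there in $u=(y-b_\varepsilon)^{1/e}$ gives a point $\tau(u)\in C^*(F^a((u)))$ with
\begin{equation}\label{eq tau}
\tau(\zeta u)=\tau(u)\varepsilon
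\end{equation}
for some $e$-th root of unity $\zeta$. The affine coordinates of $\tau(u)$ are algebraic Laurent series. By Eisenstein's theorem, their coefficients lie in a finitely generated subring of $F^a$. So for almost all primes, all of these coefficients are integral.

Let $F'/F$ be a finite Galois extension over which all the $\varepsilon$, $b_\varepsilon$, $\zeta$ and these coefficients are defined. Fix a compatible connection on $X_0$. By Proposition~\ref{prop split} and Lemma~\ref{lem connections}(b), there are distinct transversal primes $\p_\varepsilon\notin\Sigma$ that split in $F'$, at which the coefficients are integral, and for which there is a horizontal point $Y_\varepsilon\in X_0(M_{\p_\varepsilon})$. By weak approximation, choose $a\in F$ in the torsor locus with $v_{\p_\varepsilon}(a-b_\varepsilon)=1$ for all $\varepsilon\neq1$. Let $C_a$ be the fiber of $C$ over $a$, and put
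\[
X=C_a\times^{\mc E}X_0 .
\]
This is a lift of $Z$. We write its points as classes $[\tau,Y_0]$, where $[\tau\varepsilon,Y_0]=[\tau,\varepsilon Y_0]$.

Fix a compatible connection on $X$ and an element $\varepsilon\ne1$. Write $M=\Omega((z))$ for $M_{\p_\varepsilon}$. The series $\tau(u)$ converge at the uniformizer $(a-b_\varepsilon)^{1/e}$ of $M(z^{1/e})$, and give a point $\tau\in C_a(M(z^{1/e}))$. By \eqref{eq tau}, some automorphism $\sigma$ of $M(z^{1/e})/M$ sends $\tau$ to $\tau\varepsilon$.

Choose a Picard-Vessiot field extension $E/M$ that contains $M(z^{1/e})$ and over which $X$ has a horizontal point $Y$, and extend $\sigma$ to a differential automorphism of $E$. After translating $Y$ by an element of $G(\Omega)$, we may assume that $Y$ and $Y_\varepsilon$ have the same image in $Z$. Then $Y$ defines a local group, and $Y=[\tau,Y_\varepsilon]h$ for some $h\in N(E)$. If $\varepsilon Y_\varepsilon=Y_\varepsilon\gamma$, then
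\[
\sigma(Y)=[\tau\varepsilon,Y_\varepsilon]\sigma(h)=Y\cdot h^{-1}\gamma\,\sigma(h).
\]
The points $h$ and $\sigma(h)$ lie in the same component of $N_\Omega$. So the class of $g_\sigma$ in $\pi_0(N)$ is conjugate to that of $\gamma$. By the choice of $\mc E$, these classes represent all non-trivial $G$-conjugacy classes in $\pi_0(N)$ as $\varepsilon$ varies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 2}(b)]
A proper solution provides a lift. Conversely, suppose that a lift exists. We construct independent proper solutions $F[X_i]$ for the ordinals $i<\mu$, by transfinite recursion.

Given the $X_j$ for $j<i$, let $\Sigma$ be the set of transversal primes $\p$ for which some $X_j$ has no horizontal $M_\p$-point. By Lemma~\ref{lem connections}(b), $|\Sigma|<\mu$. Choose a lift $X_i$ by Proposition~\ref{prop lift}, and then a connection on it by Proposition~\ref{prop connection}. Thus $X_i$ satisfies (i) and (iii), using only primes outside $\Sigma$.

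Let $J$ be a finite set of ordinals less than $i$, and let $Z_J$ be the fiber product over $Z$ of the $X_j$ with $j\in J$; for empty $J$ this is $Z$. By induction, $F[Z_J]$ is a Picard-Vessiot ring, whose group $H_J$ is a fiber power of $G$ over $H$. Now $X_i\times_ZZ_J$ is a lift of $Z_J$ for the epimorphism $G\times_HH_J\to H_J$, which again has kernel $N$.

Suppose that $Y$ defines a local group of $X_i$ at $\p\notin\Sigma$. Each $X_j$ has a horizontal $M_\p$-point, and after translation by $G(\Omega_\p)$ this point has the same image in $Z$ as $Y$. Together with $Y$, these points define the same local group for $X_i\times_ZZ_J$. So this torsor satisfies (i) and (iii), and its coordinate ring is a Picard-Vessiot ring by Proposition~\ref{prop criterion}. This completes the recursion.
\end{proof}

In geometric terms, $\del$ is a vector field on $\Spec(A)$, possibly very singular at the closed point. At the generic point of a transversal divisor it is just $d/dz$, so the formal theory in one variable applies there. The proof places one singularity on each of finitely many such divisors. These divisors are chosen so that the given equation is regular along them, and so that the groups and torsors involved split there. This is why no hypothesis on $K$ is needed.

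\begin{cor}\label{cor fields}
Over each of the following differential fields, every split differential embedding problem has a proper solution. In particular, every linear algebraic group over the constants is a differential Galois group.
\begin{enumerate}[(a)]
\item $k((x_1,\dots,x_n))$, where $\operatorname{char}k=0$ and $n\ge2$, with any non-zero derivation $\sum a_i\,\del/\del x_i$.
\item The field of meromorphic germs on $(\C^n,0)$, where $n\ge2$, with any non-zero meromorphic vector field.
\item $\Frac(\Z[[x]])$ and $\Frac(\Z_p[[x]])$, with derivation $d/dx$ and constants $\Q$ and $\Q_p$ respectively.
\end{enumerate}
\end{cor}

\begin{proof}
Each of the underlying power series rings is regular of dimension at least two and henselian along a non-zero ideal, and each derivation is bounded. A section $H\to G$ gives the lift $Z\times^HG$. So Theorem~\ref{thm 2}(b) applies.
\end{proof}

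Since $k[[x,t]]$ is complete local, the same argument proves Theorem~\ref{thm 1}.

\section{The absolute differential Galois group of $k((x,t))$}\label{sec appl}

In this section $F=k((x,t))$, $K=k((t))$ and $\bar F=F\otimes_K\bar K$, where $k$ has characteristic zero. We first show that torsors over $\bar F$ always lift. Arguments of this type were used for maximal abelian extensions in \cite{CTOP} and \cite{Ha}.

\begin{lem}\label{lem Br}
Every finite extension of $\bar F$ has trivial Brauer group.
\end{lem}

\begin{proof}
By Puiseux's theorem, $\bar F$ is obtained by adjoining all roots of $t$ to the fraction field of $A_0=k[[x,t]]\otimes_k\bar k$. So it suffices to consider a finite extension $E$ of $\Frac(A_0)$ and a Brauer class $\alpha$ over $E$, say of order $n$, and to split $\alpha$ by some $E'=E(t^{1/m})$.

The normalization $B$ of $A_0$ in $E$ is an excellent henselian local domain of dimension two with residue field $\bar k$, and likewise for $E'$. Over the fraction field of such a ring, a Brauer class that is unramified at all discrete valuations of rank one is trivial (\cite[Section~1]{CTOP}). Choose a regular projective model of $\Spec(B)$ on which the divisor of $t$ and the ramification divisor of $\alpha$ together have strict normal crossings. A ramification curve $C$ along which $t$ does not vanish is the spectrum of a henselian discrete valuation ring with residue field $\bar k$; let $r_C$ be the valuation of $t$ in this ring. For a component $C$ of the divisor of $t$, let $r_C$ be its multiplicity. Take $m$ divisible by all the numbers $nr_C$.

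Let $v$ be a discrete valuation of $E'$. The group $B^\times$ is divisible, so $v$ vanishes on it. Hence $v\ge0$ on $B$, and $v$ has a center on the model. Suppose first that this center is a curve $C$, where we may assume that $\alpha$ ramifies. If $t$ vanishes along $C$, the ramification index of $v$ is divisible by $n$. If not, the residue field of $v$ contains the unique extension of degree $n$ of the function field of $C$. In both cases $\alpha$ becomes unramified at $v$.

Suppose now that the center is a closed point. The henselian local ring at that point embeds in the completion $E'_v$. Over its fraction field, $\alpha$ is a multiple of the symbol $(\pi,\delta)_n$ for suitable regular parameters $\pi,\delta$ (\cite[Proposition~1.2]{Sa}; here all units are $n$-th powers). Also, $t$ is a unit times $(\pi^a\delta^b)^r$, where $\gcd(a,b)=1$ and $nr$ divides $m$. So $\pi^a\delta^b$ is an $n$-th power in $E'_v$. If $ad-bc=1$, then $(\pi,\delta)_n=(\pi^a\delta^b,\pi^c\delta^d)_n$, and this vanishes over $E'_v$. Thus $\alpha_{E'}$ is everywhere unramified, and hence trivial.
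\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 3}]
Consider a differential field of cardinality $\kappa$ with algebraically closed constants. By \cite[Theorem~3.7]{BHHW21a}, its absolute differential Galois group is free on a set of cardinality $\kappa$ provided that every differential embedding problem $(G\to H,R)$ has $\kappa$ proper solutions whose fraction fields are linearly disjoint over $\Frac(R)$.

Take such a problem over $\bar F$. By Lemma~\ref{lem Br}, $\bar F$ is a perfect field of dimension at most one. Over such a field, $H^1(\bar F,G)\to H^1(\bar F,H)$ is surjective (\cite[III.2.4, Corollary~2]{Se}), so $\Spec(R)$ has a lift. The problem and the lift descend to $F_1=F\otimes_KK_1$ for some finite extension $K_1=k_1((t_1))$ of $K$. Here $F_1=k_1((x,t_1))$, so Theorem~\ref{thm 2}(b) gives $|F|$ independent proper solutions over $F_1$. They remain independent after extending the constants to $\bar K$. Their fraction fields are then linearly disjoint over $\Frac(R)$, as required.
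\end{proof}

Finally, one can regard $F$ as a partial differential field with constants $k$, and pose embedding problems for Picard-Vessiot rings of integrable systems. In that setting the answer is the opposite one.

\begin{prop}\label{prop two}
Give $F$ the two derivations $\del_x$ and $\del_t$, and let $R=F[y,y^{-1}]$ with $y=e^{1/x}$. Then the split embedding problem $(\mathbb G_a\rtimes\mathbb G_m\to\mathbb G_m,R)$, for the standard action of $\mathbb G_m$, has no proper solution.
\end{prop}

\begin{proof}
No non-zero multiple of $x^{-2}$ is a logarithmic derivative in a finite extension of $k((x))$. Since $k((x))$ is the kernel of $\del_t$ on $F$, it follows that $R$ is a Picard-Vessiot ring with group $\mathbb G_m$. Put $D=\del_x+x^{-2}$, so that $Dy=0$. The torsor of a proper solution would be trivial. So the solution would be a polynomial ring $R[w]$, with fundamental matrix $\left(\begin{smallmatrix}y&w\\0&1\end{smallmatrix}\right)$. Then $a=Dw$ and $b=\del_tw$ lie in $F$, and $\del_ta=Db$. We are free to subtract elements of $F$ from $w$, and we use this to make $a=b=0$. Then $w/y$ is a new constant, a contradiction.

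The ring $B=k[[x,t]][1/x]$ is a principal ideal domain. By Weierstrass preparation, its maximal ideals are transversal for $\del_t$, with residue fields finite over $k((x))$. By subtracting $\del_t$-derivatives we can therefore arrange that $b$ has at most simple poles on $\Spec(B)$. At a maximal ideal, write the completion as $\kappa((z))$ with $\del_t=d/dz$; thus $z=t-\tau$ for some $\tau\in\kappa$. The derivation $\del_x$ commutes with $\del_t$, so it preserves $\kappa$, and $\del_xz\in\kappa$. Hence $\del_x$ commutes with taking the coefficient of $z^{-1}$. The equation $\del_ta=Db$ now shows that the residue $r\in\kappa$ of $b$ satisfies $Dr=0$. So $r=0$.

Thus $b\in B=\del_t(B)$, and we may assume $b=0$. Then $\del_ta=0$, so $a\in k((x))$. The operator $D$ is surjective on $k((x))$, because $D(x^i)=x^{i-2}+ix^{i-1}$. So we may also assume $a=0$.
\end{proof}

\begin{thebibliography}{BHHW21b}

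\bibitem[BV83]{BV} D.~Babbitt and V.~S.~Varadarajan, \emph{Formal reduction theory of meromorphic differential equations: a group theoretic view}, Pacific J. Math. 109 (1983).

\bibitem[BHH18]{BHH} A.~Bachmayr, D.~Harbater and J.~Hartmann, \emph{Differential embedding problems over Laurent series fields}, J. Algebra 513 (2018); arXiv:1710.02502.

\bibitem[BHHP21]{BHHP} A.~Bachmayr, D.~Harbater, J.~Hartmann and F.~Pop, \emph{Large fields in differential Galois theory}, J. Inst. Math. Jussieu 20 (2021).

\bibitem[BHHW18]{BHHW18} A.~Bachmayr, D.~Harbater, J.~Hartmann and M.~Wibmer, \emph{Differential embedding problems over complex function fields}, Doc. Math. 23 (2018).

\bibitem[BHHW21a]{BHHW21a} A.~Bachmayr, D.~Harbater, J.~Hartmann and M.~Wibmer, \emph{Free differential Galois groups}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[BHHW21b]{BHHW21b} A.~Bachmayr, D.~Harbater, J.~Hartmann and M.~Wibmer, \emph{The differential Galois group of the rational function field}, Adv. Math. 381 (2021).

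\bibitem[Br15]{Br} M.~Brion, \emph{On extensions of algebraic groups with finite quotient}, Pacific J. Math. 279 (2015).

\bibitem[CTOP02]{CTOP} J.-L.~Colliot-Th\'el\`ene, M.~Ojanguren and R.~Parimala, \emph{Quadratic forms over fraction fields of two-dimensional Henselian rings and Brauer groups of related schemes}, in: Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002.

\bibitem[CMS05]{CMS} W.~Cook, C.~Mitschi and M.~Singer, \emph{On the constructive inverse problem in differential Galois theory}, Comm. Algebra 33 (2005).

\bibitem[FW22]{FW} R.~Feng and M.~Wibmer, \emph{Differential Galois groups, specializations and Matzat's conjecture}, arXiv:2209.01581.

\bibitem[Ha09]{Ha} D.~Harbater, \emph{On function fields with free absolute Galois groups}, J. Reine Angew. Math. 632 (2009).

\bibitem[HH10]{HH} D.~Harbater and J.~Hartmann, \emph{Patching over fields}, Israel J. Math. 176 (2010).

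\bibitem[HHK15]{HHK} D.~Harbater, J.~Hartmann and D.~Krashen, \emph{Local-global principles for torsors over arithmetic curves}, Amer. J. Math. 137 (2015).

\bibitem[HS05]{HS} D.~Harbater and K.~Stevenson, \emph{Local Galois theory in dimension two}, Adv. Math. 198 (2005).

\bibitem[MB01]{MB} L.~Moret-Bailly, \emph{Construction de rev\^etements de courbes point\'ees}, J. Algebra 240 (2001).

\bibitem[Po96]{Po96} F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. 144 (1996).

\bibitem[Po10]{Po10} F.~Pop, \emph{Henselian implies large}, Ann. of Math. 172 (2010).

\bibitem[vdPS03]{vdPS} M.~van der Put and M.~Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem[Sa97]{Sa} D.~Saltman, \emph{Division algebras over $p$-adic curves}, J. Ramanujan Math. Soc. 12 (1997).

\bibitem[Se97]{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[We82]{We} R.~Weissauer, \emph{Der Hilbertsche Irreduzibilit\"atssatz}, J. Reine Angew. Math. 334 (1982).

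\end{thebibliography}

\end{document}
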